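\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\var}{var}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A short proof of residual diffusivity]
  {A Short Proof of Residual Diffusivity for Noisy Bernoulli Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A particle in~$\R^d$ is moved alternately by an expanding Bernoulli map and by
  Gaussian noise of size~$\eps$. Iyer and Nolen proved that, as $\eps \to 0$, its
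  effective diffusivity stays above a fixed multiple of the noiseless one. We give
  a short, self-contained proof: take the variance of both sides of the cell
  problem, and apply the Cauchy--Schwarz inequality. The argument uses no mixing
  property of the map. It gives the sharp constant, first found by Cooperman, Iyer
  and Nolen, with an explicit error of order~$\sqrt{\eps}$.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

\subsection{Main Result}

Let $\varphi \colon \R^d \to \R^d$ be a map whose displacement $\varphi(x) - x$ is
$\Z^d$ periodic. For $\eps > 0$, consider the Markov chain
\begin{equation}\label{e:X}
  X^\eps_{n+1} = \varphi(X^\eps_n) + \eps \xi_{n+1}\,,
  \qquad X^\eps_0 \sim \mu\,,
\end{equation}
where $\xi_1, \xi_2, \dots$ are standard Gaussian vectors, independent of each
other and of~$X^\eps_0$. The noise alone would make the variance of $X^\eps_n$ grow
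at a rate of order~$\eps^2$. One speaks of \emph{residual diffusivity} when the
actual rate stays of order one as $\eps \to 0$.

Let $U$ be uniformly distributed on $Q_0 = [0,1)^d$, and let $\floor{x} \in \Z^d$
be the coordinatewise integer part of~$x$. For $v \in \R^d$ put
\[
  D_0(v) = \var\bigl( v \cdot \floor{\varphi(U)} \bigr)\,.
\]
Iyer and Nolen~\cite[Theorem~1.1]{IN24} showed that, for a class of piecewise affine
expanding Bernoulli maps, there is a constant $c > 0$ with
\begin{equation}\label{e:IN}
  \liminf_{\eps \to 0} \lim_{n \to \infty} \frac{\var^\mu(v \cdot X^\eps_n)}{n}
    \geq c\, D_0(v)
  \qquad\text{for all $v$ and all $\mu$.}
\end{equation}
(A random variable that is not square integrable is assigned variance~$+\infty$.)
We prove their theorem in the following stronger form.

\begin{theorem}\label{t:main}
  Let $\varphi$ be a piecewise affine expanding Bernoulli map, or more generally any
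  map satisfying Assumption~\ref{a:phi}, below. Let $v \in \R^d$ and $\eps > 0$. If
  $\int (v \cdot x)^2 \, d\mu < \infty$, then the limit
  \[
    D_\eps(v) = \lim_{n \to \infty} \frac{\var^\mu(v \cdot X^\eps_n)}{n}
  \]
  exists, does not depend on~$\mu$, and satisfies
  \begin{equation}\label{e:main}
    \Bigl| \sqrt{D_\eps(v)} - \sqrt{D_0(v)} \Bigr|
      \leq \bigl( \sqrt{2\eps} + \eps \bigr) \abs{v}\,.
  \end{equation}
  For any other~$\mu$, we have $\var^\mu(v \cdot X^\eps_n) = \infty$ for all~$n$.
  In particular, \eqref{e:IN} holds with $c = 1$.
\end{theorem}

The estimate~\eqref{e:main} also removes the logarithm from the upper bound
$D_\eps(v) \leq C \abs{\ln \eps} \abs{v}^2$ of~\cite[Proposition~1.2]{IN24}.

\subsection{Motivation and Literature review}

The chain~\eqref{e:X} is a discrete time model for a diffusing tracer in a periodic
incompressible flow. For chaotic flows the effective diffusivity is expected to
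survive as the molecular diffusivity vanishes. We refer
to~\cite{Taylor21,BCVV95,MK99} and the introduction of~\cite{IN24} for this
background.

We know of two earlier proofs of~\eqref{e:IN}. The original one~\cite{IN24} follows
bump functions on cylinder sets through $O(\abs{\ln \eps})$ steps of the chain,
building on~\cite{ILN24}. This gives a minorization, uniform in~$\eps$, for an
auxiliary chain obtained by a random time change and random lattice shifts. A
martingale formula turns the minorization into a variance bound, and the time change
and shifts are then undone.

The second proof, by Cooperman, Iyer and Nolen~\cite{CIN25}, is the closest to ours.
They show that $D_\eps(v) \to D_0(v)$, with error
$O(\sqrt{\eps \abs{\ln \eps}^3})$, for piecewise~$C^1$, exponentially mixing
Bernoulli maps and subgaussian~$\mu$. They observe that the jumps
$\floor{\varphi(X^\eps_n)} - \floor{X^\eps_n}$ are independent when $X^\eps_0$ is
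uniform on~$Q_0$. To control the rest of the displacement they need the mixing time
of the chain on the torus to be $o(1/\eps)$, which they obtain from results on
enhanced dissipation such as~\cite{FI19,ILN24}. Other initial distributions are
handled by a coupling and tail estimates. There is also a spectral approach to the
stability of the variance for piecewise expanding maps~\cite{KL99,CF18}, which rests
on Lasota--Yorke inequalities that are uniform in the perturbation.

Both~\cite{IN24} and~\cite{CIN25} thus depend on showing that the map speeds up the
mixing of the chain as $\eps \to 0$. The proof below has no such step. It works at
one fixed~$\eps$, where all we need is that the Gaussian density is positive, and
its quantitative part concerns a single step of the chain.

Several of the ingredients are borrowed. The corrector and its martingale go back to
Gordin and Lif\v{s}ic~\cite{GL78} and Kipnis and Varadhan~\cite{KV86}, and are used
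in~\cite[Section~5]{IN24}. Energy identities for cell problems, and the
Cauchy--Schwarz inequality for a Dirichlet form, are standard in
homogenization~\cite{FP94,KLO12}. The independence in Assumption~\ref{a:phi} is the
property behind the independent jumps in~\cite{IN24,CIN25}. What appears to be new
is the identity~\eqref{e:key}, and the observation that it determines the effective
diffusivity up to $O(\sqrt{\eps})$ with no other information about the corrector.

\subsection*{Plan of this paper}
Section~\ref{s:maps} describes the maps and isolates the property we use.
Section~\ref{s:proof} states two lemmas and deduces Theorem~\ref{t:main} from them.
The lemmas are proved in Sections~\ref{s:corrector} and~\ref{s:cross}.

\section{Expanding Bernoulli Maps}\label{s:maps}

Write $Q_k = k + Q_0$ for $k \in \Z^d$, and $\{x\} = x - \floor{x}$. The maps
of~\cite{IN24} are built from a partition of~$Q_0$ into finitely many cubes
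$E_1, \dots, E_M$. On each~$E_i$ the map~$\varphi$ is affine, and it sends the
interior of~$E_i$ bijectively onto the interior of~$Q_{k_i}$ for some
$k_i \in \Z^d$. It is extended to~$\R^d$ by $\varphi(x + k) = \varphi(x) + k$ for
$k \in \Z^d$. We call any such map a \emph{piecewise affine expanding Bernoulli
map}. The further conditions in~\cite{IN24}, on the linear parts of the branches and
on preimages of~$\partial Q_0$, will not be needed. We use only the following.

\begin{assumption}\label{a:phi}
  The map $\varphi \colon \R^d \to \R^d$ is Borel measurable, and:
  \begin{enumerate}
    \item The displacement $\varphi(x) - x$ is bounded and $\Z^d$ periodic.
    \item The fractional part $\{\varphi(U)\}$ is uniformly distributed on~$Q_0$,
      and is independent of the integer part~$\floor{\varphi(U)}$.
  \end{enumerate}
\end{assumption}

Piecewise affine expanding Bernoulli maps clearly satisfy~(1). For~(2), note that
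affine bijections send uniform distributions to uniform distributions. So, given
$U \in E_i$, the point $\varphi(U)$ is uniform on~$Q_{k_i}$. Hence for every
$k \in \Z^d$ and Borel set $A \subseteq Q_0$,
\[
  \Prob\bigl( \floor{\varphi(U)} = k,\ \{\varphi(U)\} \in A \bigr)
    = \abs{A} \sum_{i \colon k_i = k} \abs{E_i}\,,
\]
which is~(2). The same computation applies to the Bernoulli maps of~\cite{CIN25}.

\section{Proof of the main result (Theorem~\ref{t:main})}\label{s:proof}

Fix $\eps > 0$ and $v \in \R^d$, and write $X_n = X^\eps_n$. Let $\mathcal B$ be the
space of bounded, $\Z^d$ periodic Borel functions from $\R^d$ to~$\R$. We write
$\ip{\cdot, \cdot}$ and $\norm{\cdot}$ for the inner product and norm of~$L^2(Q_0)$,
and $\bar f = \int_{Q_0} f$ for the mean of~$f$. With $\xi$ a standard Gaussian
vector, define
\[
  Gf(x) = \E f(x + \eps \xi)\,, \qquad f \in \mathcal B\,.
\]
The operator~$G$ multiplies the Fourier coefficient~$\hat f_k$ by
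$g_k = e^{-2\pi^2 \eps^2 \abs{k}^2} \in (0, 1]$. In particular it preserves means,
and $\norm{Gf} \leq \norm{f}$. We also need two elements of~$\mathcal B$, the
displacement in direction~$v$ and a mean zero sawtooth:
\[
  s(x) = v \cdot (\varphi(x) - x)\,,
  \qquad
  b(x) = \sum_{j=1}^d v_j \Bigl( \{x_j\} - \frac12 \Bigr)\,.
\]

The first lemma is the classical formula for the asymptotic variance in terms of a
corrector~$\chi$.

\begin{lemma}\label{l:corrector}
  There is a mean zero function $\chi \in \mathcal B$ solving the cell problem
  \begin{equation}\label{e:cell}
    v \cdot \varphi(x) + G\chi(\varphi(x)) = v \cdot x + \chi(x) + \bar s
    \qquad\text{for all } x \in \R^d\,.
  \end{equation}
  Moreover, whenever $\int (v \cdot x)^2 \, d\mu < \infty$,
  \begin{equation}\label{e:formula}
    \lim_{n \to \infty} \frac{\var^\mu(v \cdot X_n)}{n}
      = \eps^2 \abs{v}^2 + \norm{\chi}^2 - \norm{G\chi}^2\,.
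  \end{equation}
\end{lemma}

The second lemma does not involve~$\varphi$. It reflects the fact that the noise
moves a uniformly distributed point out of its cube with probability~$O(\eps)$.

\begin{lemma}\label{l:cross}
  For every $f \in \mathcal B$,
  \[
    2 \abs{\ip{b, f - Gf}}
      \leq \sqrt{2\eps}\, \abs{v} \bigl( \norm{f}^2 - \norm{Gf}^2 \bigr)^{1/2}\,.
  \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Since the displacement is bounded, $X_n - X_0$ is square integrable. So if
  $v \cdot X_0$ is not square integrable, then $\var^\mu(v \cdot X_n) = \infty$ for
  all~$n$. Otherwise, Lemma~\ref{l:corrector} shows that $D_\eps(v)$ exists, does
  not depend on~$\mu$, and is given by
  \begin{equation}\label{e:a}
    D_\eps(v) = \eps^2 \abs{v}^2 + a^2\,,
    \qquad\text{where}\quad
    a = \bigl( \norm{\chi}^2 - \norm{G\chi}^2 \bigr)^{1/2}\,.
  \end{equation}

  Put $x = U$ in~\eqref{e:cell}, split $\varphi(U)$ into its integer and fractional
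  parts, and subtract $\frac12 \sum_j v_j$ from both sides. This gives
  \[
    v \cdot \floor{\varphi(U)} + (b + G\chi)\bigl( \{\varphi(U)\} \bigr)
      = (b + \chi)(U) + \bar s\,.
  \]
  By Assumption~\ref{a:phi}, the two terms on the left are independent, and
  $\{\varphi(U)\}$ is uniform on~$Q_0$. The functions $b$, $\chi$ and $G\chi$ have
  mean zero. Taking the variance of both sides therefore yields
  \begin{equation}\label{e:key}
    D_0(v) + \norm{b + G\chi}^2 = \norm{b + \chi}^2\,.
  \end{equation}
  After expanding the squares, this reads
  $D_0(v) = a^2 + 2\ip{b, \chi - G\chi}$. By Lemma~\ref{l:cross},
  \[
    \bigl| \sqrt{D_0(v)} - a \bigr| \, \bigl( \sqrt{D_0(v)} + a \bigr)
      = \abs{D_0(v) - a^2}
      \leq \sqrt{2\eps}\, \abs{v}\, a\,,
  \]
  and hence $\abs{\sqrt{D_0(v)} - a} \leq \sqrt{2\eps}\, \abs{v}$. Since~\eqref{e:a}
  implies $a \leq \sqrt{D_\eps(v)} \leq a + \eps \abs{v}$, we
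  obtain~\eqref{e:main}. Letting $\eps \to 0$ gives~\eqref{e:IN} with $c = 1$.
\end{proof}

\begin{remark}
  The order $\sqrt{\eps}$ in~\eqref{e:main} cannot be improved. Take $d = 1$,
  $v = 1$ and $\varphi(x) = \floor{x} + \{2x\}$, so that $D_0(1) = 0$.
  Then~\eqref{e:cell} says $(b + \chi)(x) = (b + G\chi)(2x)$. The right side has
  period~$1/2$, so $\abs{\hat \chi_k} = \abs{\hat b_k} = 1/(2\pi\abs{k})$ for
  odd~$k$. By~\eqref{e:formula},
  \[
    D_\eps(1)
      \geq \sum_{k \text{ odd},\ \abs{k} \geq 1/\eps} \frac{1 - g_k^2}{4\pi^2 k^2}
      \geq c' \eps
  \]
  for all $\eps \leq 1$, where $c' > 0$ is an absolute constant.
\end{remark}

\section{A formula for the asymptotic variance (Lemma~\ref{l:corrector})}
\label{s:corrector}

This is the usual martingale argument~\cite{GL78,KV86}, which we give in full. The
constant~$\delta$ below depends on~$\eps$. It serves only to justify convergence,
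and does not appear in~\eqref{e:formula}.

\begin{proof}[Proof of Lemma~\ref{l:corrector}]
  The transition operator of the chain is $Pf = (Gf) \circ \varphi$. By
  Assumption~\ref{a:phi}, composition with~$\varphi$ maps $\mathcal B$ to itself and
  preserves means, and so the same is true of~$P$. The density~$\rho$ of
  $\{\eps \xi\}$ on~$Q_0$ is at least the density of $\eps \xi$ there, so
  $\rho \geq \delta$ for some $\delta \in (0, 1)$. If $f \in \mathcal B$ has mean
  zero, then
  \[
    \abs{Pf(x)}
      = \Bigl| \int_{Q_0} (\rho(y) - \delta) f(\varphi(x) + y) \, dy \Bigr|
      \leq (1 - \delta) \sup \abs{f}
  \]
  for every~$x$. Iterating, we find
  \begin{equation}\label{e:ergodic}
    \sup \abs{P^n f - \bar f} \leq (1 - \delta)^n \sup \abs{f - \bar f}
    \qquad\text{for all } f \in \mathcal B\,.
  \end{equation}
  Thus $\chi = \sum_{n \geq 0} P^n (s - \bar s)$ converges uniformly to a mean zero
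  element of~$\mathcal B$. It satisfies $\chi - P\chi = s - \bar s$, which
  is~\eqref{e:cell}.

  Now let $M_n = v \cdot X_n + \chi(X_n) - n \bar s$. By~\eqref{e:X}
  and~\eqref{e:cell},
  \[
    M_{n+1} - M_n
      = \eps v \cdot \xi_{n+1} + \chi\bigl( \varphi(X_n) + \eps \xi_{n+1} \bigr)
        - G\chi(\varphi(X_n))\,.
  \]
  Given $X_0, \dots, X_n$, this increment has mean zero and variance
  $V(\varphi(X_n))$, where $V \in \mathcal B$ is the function
  \begin{align*}
    V(y) &= \var\bigl( \eps v \cdot \xi + \chi(y + \eps \xi) \bigr)
    \\
      &= \eps^2 \abs{v}^2
        + 2\eps\, \E\bigl[ (v \cdot \xi)\, \chi(y + \eps \xi) \bigr]
        + G(\chi^2)(y) - (G\chi(y))^2\,.
  \end{align*}
  The second term integrates to zero over $y \in Q_0$, by Fubini's theorem and
  $\bar \chi = 0$. Hence $\bar V$ equals the right side of~\eqref{e:formula}. The
  increments of~$M$ are orthogonal, so~\eqref{e:ergodic} applied to
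  $V \circ \varphi$ gives
  \[
    \frac{\var^\mu(M_n - M_0)}{n}
      = \frac1n \sum_{m=0}^{n-1} \int_{\R^d} P^m (V \circ \varphi) \, d\mu
      \xrightarrow{\,n \to \infty\,} \bar V\,.
  \]
  Finally,
  \[
    v \cdot X_n - n \bar s - (M_n - M_0) = v \cdot X_0 + \chi(X_0) - \chi(X_n)
  \]
  is bounded in~$L^2$ uniformly in~$n$. The standard deviations of $v \cdot X_n$ and
  $M_n - M_0$ therefore differ by a bounded amount, and~\eqref{e:formula} follows.
\end{proof}

\section{Bounding the cross term (Lemma~\ref{l:cross})}\label{s:cross}

\begin{proof}[Proof of Lemma~\ref{l:cross}]
  Since $0 \leq 1 - g_k \leq 1 - g_k^2$, Parseval's identity and the
  Cauchy--Schwarz inequality give
  \begin{align*}
    \ip{b, f - Gf}^2
      &\leq \Bigl( \sum_{k \in \Z^d} (1 - g_k) \abs{\hat b_k}^2 \Bigr)
        \Bigl( \sum_{k \in \Z^d} (1 - g_k^2) \abs{\hat f_k}^2 \Bigr)
    \\
      &= \ip{b, b - Gb} \bigl( \norm{f}^2 - \norm{Gf}^2 \bigr)\,.
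  \end{align*}
  So it suffices to show $2\ip{b, b - Gb} \leq \eps \abs{v}^2$.

  For $h \in \R^d$ we have
  \[
    b(x + h) - b(x) = \sum_{j=1}^d v_j \bigl( \{x_j + h_j\} - \{x_j\} \bigr)\,.
  \]
  With $r = \{h_j\}$, the function $t \mapsto \{t + h_j\} - \{t\}$ equals $r$ on
  $[0, 1 - r)$ and $r - 1$ on $[1 - r, 1)$. It thus has mean zero, and mean square
  $r(1 - r) \leq \min(r, 1 - r) \leq \abs{h_j}$. The summands above have mean zero
  and depend on different coordinates, so they are orthogonal, and
  \[
    \norm{b(\cdot + h) - b}^2 \leq \sum_{j=1}^d v_j^2 \abs{h_j}\,.
  \]
  Take $h = \eps \xi$, for which $\E \abs{h_j} \leq \eps$. As translations preserve
  the norm of a periodic function, we conclude
  \[
    2\ip{b, b - Gb} = \E \norm{b(\cdot + \eps \xi) - b}^2 \leq \eps \abs{v}^2\,.
    \qedhere
  \]
\end{proof}

\end{document}
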